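\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\ZZ{\mathbb{Z}}
\def\be{\mathbf{e}}
\def\Var{\mathsf{Var}}
\def\tr{\mathrm{tr}}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{rem}{Remark}
\newenvironment{dem}[1][Proof]{\vskip 2mm\noindent{\it #1} :}
{\hfill$\square$\vskip 2mm}

\title{The passage time is the only superconcentrated sum along a geodesic of First Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study First Passage Percolation on $\ZZ^d$, $d\geq2$, with edge times whose density is positive on an interval. We prove that the sum of a function of the edge times along the geodesic has at least linear variance, unless this sum is a multiple of the passage time. In particular, the number of edges of the geodesic from $0$ to $v$ fluctuates by at least $|v|^{1/2}$, even when the passage time is known. The lower bound extends to a wide class of local statistics. A Poincar\'e type inequality for semiconcave functions shows that it is attained in this class, in every dimension.

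\vskip 3mm
\noindent{\bf R\'esum\'e}: En percolation de premier passage sur $\ZZ^d$, pour des temps dont la densit\'e est strictement positive sur un intervalle, la somme d'une fonction des temps le long de la g\'eod\'esique a une variance au moins lin\'eaire, sauf si c'est un multiple du temps de passage. C'est en particulier le cas du nombre d'ar\^etes. Cette minoration s'\'etend \`a une large classe de statistiques locales, dans laquelle elle est atteinte.
\end{abstract}

\noindent{\it AMS classification}: Primary 60K35; secondary 60E15.\\
{\it Keywords}: First Passage Percolation, geodesic length, superconcentration, Poincar\'e inequality.

\section{Introduction}

In the model of Hammersley and Welsh \cite{HW}, each edge $e$ of $\ZZ^d$, $d\geq 2$, receives a nonnegative time $x_e$ (see \cite{ADH} for a survey). We write $E$ for the set of edges and draw $x$ from a product measure $\mu=\nu^{\otimes E}$. For a vertex $v$, let
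$$f_v(x)=\inf_{\alpha}\sum_{e\in\alpha}x_e\;,$$
where $\alpha$ ranges over the paths from $0$ to $v$. When $\nu$ has no atom, the infimum is almost surely attained by a unique path, the geodesic $\Gamma_v$.

Kesten \cite{Kesten} proved that $\Var(f_v)=O(|v|)$. The true order is smaller: in the terminology of Chatterjee \cite{Chatterjee}, $f_v$ is \emph{superconcentrated}. The bound $O(|v|/\log|v|)$ was obtained by Benjamini, Kalai and Schramm \cite{BKS} for two-valued times, by Bena\"im and Rossignol \cite{BR} for ``nearly gamma'' times, and by Damron, Hanson and Sosoe \cite{DHS} under a mild moment condition. Power savings are now known for rotationally invariant models \cite{BSS,AB}, and the order $|v|^{2/3}$ has been announced for some planar models (see the account in \cite{Spece}).

One may ask whether superconcentration is a property of the geodesic or of the passage time alone. What happens to
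$$S_v=\sum_{e\in\Gamma_v}\psi(x_e)$$
for other functions $\psi$? The case $\psi=1$ gives the number of edges of $\Gamma_v$, whose study goes back to \cite{HW}. The first order behaviour of such sums is investigated in \cite{Bates,KRS,Jacquet}. For directed polymers, Fisher and Huse \cite{FH} predicted that energy and entropy fluctuate separately like the square root of the length, and that these fluctuations cancel in the free energy. Central limit theorems for the number of edges are known on random graphs \cite{BHH} and in a one-dimensional long-range model \cite{CD}. On $\ZZ^d$, we do not know of an earlier linear lower bound on its variance.

Our main result is Theorem \ref{theomain}. It shows that a local statistic of the geodesic fluctuates by at least $|v|^{1/2}$ as soon as there is one finite box in which it is not determined by the passage time and by boundary data. This holds in all dimensions and directions, with no hypothesis on the limit shape. We deduce in Corollary \ref{coroclass} a converse to the theorem of \cite{BR}: the sum $S_v$ is superconcentrated only when $\psi$ is linear. Corollary \ref{corosharp} gives a local statistic whose variance is exactly of order $|v|$, so the exponent in Theorem \ref{theomain} is optimal. These results fall short of the complete picture. We do not improve the bounds on $\Var(f_v)$, and we prove neither the matching upper bound nor a central limit theorem for the number of edges.

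Our strategy is to build a finite arrangement of edge times that screens a box: from outside, the box behaves like a single edge. Its content can then be resampled, keeping the time of that edge fixed, without changing the passage time or the rest of the geodesic. A theorem of Jacquet \cite{Jacquet}, which builds on the modification argument of van den Berg and Kesten \cite{BK}, provides linearly many screened boxes along $\Gamma_v$. Deriving a linear variance from many local modifications is a familiar idea in sequence comparison \cite{LM}. The upper bound uses the change of variables of \cite{BR} and the classical formula for the second moment of a Gaussian divergence.

The Gaussian inequality is proved in Section \ref{sec:gauss}. Section \ref{sec:screen}, which is deterministic, contains the construction of the screen. Both are applied to First Passage Percolation in Section \ref{sec:FPP}.

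\paragraph{Notation}
We write $|\cdot|$ for the $\ell^1$ norm on $\ZZ^d$ and for the cardinality of a set, and $(\be_1,\ldots,\be_d)$ for the standard basis. A path is identified with its set of edges when no confusion can arise. For a box $K\subset\ZZ^d$, $E(K)$ is the set of edges with both end points in $K$. The Euclidean norm of a vector is $\|\cdot\|_2$, and the operator and Hilbert--Schmidt norms of a matrix are $\|\cdot\|$ and $\|\cdot\|_{HS}$. A variance is understood to be $+\infty$ when the variable is not square integrable.

\section{A Poincar\'e type inequality for semiconcave functions}
\label{sec:gauss}

In this section, $y$ is a standard Gaussian vector of $\RR^n$ and $A$ is an antisymmetric $n\times n$ matrix with $\|A\|\leq1$. We bound the derivative of a function along the rotations generated by $A$.

\subsection*{\emph{Smooth functions}}

\begin{prop}
\label{propgauss}
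Let $F\in C^2(\RR^n)$ have derivatives of order at most two that grow at most polynomially. Let $D(y)$ be a symmetric matrix, measurable in $y$, such that $\nabla^2F\leq D$ and $\|D\|\leq L$ everywhere. Then
$$\EE\left[(Ay\cdot\nabla F)^2\right]\leq\EE\|\nabla F\|_2^2+\EE\|D\|_{HS}^2+2L\,\EE\left[\tr D-y\cdot\nabla F\right]\;.$$
\end{prop}

\begin{rem}\rm
For a concave $F$, one may take $D=0$ and $L=0$, and only the gradient remains. The usual Poincar\'e inequality, applied to $Ay\cdot\nabla F$, would involve second derivatives. It is useless for a minimum of linear forms, whose gradient is discontinuous.
\end{rem}

\begin{dem}
Let $H=\nabla^2F$ and $V=A\nabla F$. Since $H$ is symmetric, $\mathrm{div}\,V=\tr(AH)=0$. Thus $y\cdot V-\mathrm{div}\,V=-Ay\cdot\nabla F$. We use the identity
$$\EE\left[(y\cdot V-\mathrm{div}\,V)^2\right]=\EE\|V\|_2^2+\EE\sum_{i,j}\partial_iV_j\,\partial_jV_i\;,$$
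which holds for every vector field in the Gaussian Sobolev space $H_1^2$ (see \cite{Nualart}, Section 1.3). It gives
\begin{equation}
\label{eqdiv}
\EE\left[(Ay\cdot\nabla F)^2\right]\leq\EE\|\nabla F\|_2^2+\EE\,\tr(AHAH)\;.
\end{equation}
Write $H=D-P$ with $P\geq0$. Then
$$\tr(AHAH)=\tr(ADAD)-2\,\tr(ADAP)+\tr(APAP)\;.$$
The matrix $P^{1/2}AP^{1/2}$ is antisymmetric, and so
$$\tr(APAP)=-\|P^{1/2}AP^{1/2}\|_{HS}^2\leq0\;.$$
Moreover, $|\tr(ADAD)|\leq\|D\|_{HS}^2$ and $|\tr(ADAP)|\leq L\,\tr P$. Finally, an integration by parts gives $\EE\,\tr P=\EE[\tr D-y\cdot\nabla F]$. Inserting these estimates in (\ref{eqdiv}) proves the proposition.
\end{dem}

\subsection*{\emph{Minima of sums}}

Consider a $C^2$ function $\varphi:\RR\to\RR_+$ such that, for some constant $L$ and every real $t$,
\begin{equation}
\label{eqphi}
\varphi'(t)>0\;,\qquad|\varphi''(t)|\leq L\;,\qquad t\varphi'(t)\geq-L\;.
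\end{equation}

\begin{coro}
\label{coromin}
Let $\mathcal{P}$ be a nonempty family of subsets of $\{1,\ldots,n\}$. Let $f$ be the minimum of $\sum_{i\in\alpha}\varphi(y_i)$ over $\alpha\in\mathcal{P}$, and let $\Gamma$ be the almost surely unique minimizer. Then
$$\EE\left[\Big(\sum_{i\in\Gamma}\varphi'(y_i)(Ay)_i\Big)^2\right]\leq2L\,\EE f+5L^2\,\EE|\Gamma|\;.$$
\end{coro}

\begin{dem}
For $\beta>0$, define
$$F(y)=-\frac1\beta\log\sum_{\alpha\in\mathcal{P}}\exp\Big(-\beta\sum_{i\in\alpha}\varphi(y_i)\Big)\;,$$
and let $\rho_i$ be the probability that $i\in\alpha$ under the corresponding Gibbs measure on $\mathcal{P}$. Then $\partial_iF=\rho_i\varphi'(y_i)$. The Hessian of $F$ equals $D=\mathrm{diag}(\rho_i\varphi''(y_i))$ minus $\beta$ times a covariance matrix, so Proposition \ref{propgauss} applies.

Since $0\leq\varphi(t+s)\leq\varphi(t)+s\varphi'(t)+Ls^2/2$ for every $s$, we have $\varphi'^2\leq2L\varphi$. Together with (\ref{eqphi}) and $\rho_i\leq 1$, this gives
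$$\|\nabla F\|_2^2\leq2L\sum_i\rho_i\varphi(y_i)\;,\quad\|D\|_{HS}^2\leq L^2\sum_i\rho_i\;,\quad\tr D-y\cdot\nabla F\leq2L\sum_i\rho_i\;.$$
As $\beta$ tends to infinity, $\rho_i$ tends almost surely to the indicator of $\{i\in\Gamma\}$. The result follows by dominated convergence.
\end{dem}

\section{Screening a box}
\label{sec:screen}

Fix an integer $m\geq1$ and real numbers $0<c_0<c<h$. Choose an integer $k>m$, and then an integer $M>m$, such that
\begin{equation}
\label{eqkM}
(h-c)(k-m)>2dmc\;,\quad(h-c)(M-m)>(4k+2dm)c\;,\quad Mc_0>kc\;.
\end{equation}
Let
$$K=\{-m,\ldots,m\}^d\;,\qquad\Lambda=\{-k,\ldots,k\}\times\{-M,\ldots,M\}^{d-1}\;.$$
We write a vertex as $p=(p_1,p_\perp)$. The boundary $\partial\Lambda$ consists of the two \emph{faces} $\{p_1=\pm k\}$ and of the \emph{lateral part}, where a coordinate of $p_\perp$ equals $\pm M$. The \emph{core} is the union of $K$ and of the segment $\{i\be_1:|i|\leq k\}$. It meets $\partial\Lambda$ only at $\pm k\be_1$.

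An edge of $\Lambda$ is a \emph{core edge} if both its end points are in the core, and a \emph{boundary edge} if both are in $\partial\Lambda$. The other edges of $\Lambda$ are called \emph{heavy}.

\begin{defi}
\label{defscreen}
{\rm A configuration $x\in(0,\infty)^E$ is \emph{screened} if:
\begin{description}
\item[(a)] the edges of $K$ have times at most $c$;
\item[(b)] the other core edges and the boundary edges have times in $[c_0,c]$;
\item[(c)] the heavy edges have times at least $h$.
\end{description}}
\end{defi}

Apart from the upper bound in (a), nothing is required inside $K$.

\begin{lemm}
\label{lemscreen}
Let $x$ be screened, and let $\Gamma$ be a geodesic between two vertices outside $\Lambda$.
\begin{description}
\item[(i)] If $\Gamma$ uses an edge of $K$, then its edges in $K$ form a subpath joining $-m\be_1$ and $m\be_1$. This subpath has minimal time among the paths in $K$ with these end points.
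\item[(ii)] If $\Gamma$ visits $-k\be_1$ and $k\be_1$, and stays in $\Lambda$ between these visits, then it uses an edge of $K$.
\end{description}
\end{lemm}

\begin{dem}
Let $z$ be a core vertex, and let $p\neq z$ belong to the core or to $\partial\Lambda$. We claim that
\begin{equation}
\label{claimheavy}
\mbox{no geodesic from $p$ to $z$ consists only of heavy edges.}
\end{equation}
A path of heavy edges from $p$ to $z$ takes time at least $h|p-z|$. Core edges and boundary edges have times at most $c$. It is therefore enough to join $p$ to $z$ with at most $|p-z|+\Delta$ such edges, where $c\Delta<(h-c)|p-z|$. There are three cases.

If $p$ is in the core, it is joined to $z$ by exactly $|p-z|$ core edges, and we take $\Delta=0$.

If $p$ is in a face, say $p_1=-k$, we go along the face to $-k\be_1$ and then inside the core to $z$. The number of edges is
$$|p_\perp|+(z_1+k)+|z_\perp|\leq|p-z|+2|z_\perp|\;.$$
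When $z_\perp=0$, we take $\Delta=0$. Otherwise $z\in K$, so that $|p-z|\geq k-m$, and $\Delta=2dm$ is suitable by (\ref{eqkM}).

If $p$ is in the lateral part, we first move parallel to $\be_1$ up to the face $\{p_1=-k\}$, and then proceed as before. The number of edges is at most
$$4k+|p_\perp|+|z_\perp|\leq|p-z|+4k+2dm\;.$$
Since $|p-z|\geq M-m$, the choice $\Delta=4k+2dm$ is suitable by (\ref{eqkM}). This proves (\ref{claimheavy}).

Call \emph{excursion} a subpath of $\Gamma$ with at least two edges, whose end points are in $\partial\Lambda$ and whose other vertices are in $\Lambda\setminus\partial\Lambda$. Every edge of $\Gamma$ in $\Lambda$ is a boundary edge or belongs to an excursion, and an excursion contains no boundary edge.

Suppose that an excursion contains a core vertex, and cut it at each of its core vertices. Every piece is either a single core edge or a path of heavy edges of the type excluded by (\ref{claimheavy}). The excursion is therefore a self-avoiding path in the core between $-k\be_1$ and $k\be_1$. Such a path follows the axis up to $K$, crosses $K$ from $-m\be_1$ to $m\be_1$, and follows the axis again. As $\Gamma$ is self-avoiding, there is at most one excursion of this kind. Assertion (i) follows, because subpaths of geodesics are geodesics.

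To prove (ii), let $\pi$ be the subpath of $\Gamma$ between the two visits, and suppose that it uses no edge of $K$. By the previous paragraph, $\pi$ consists of boundary edges and heavy edges. If $\pi$ reaches the lateral part, it has at least $2M$ edges, and takes time at least $2Mc_0>2kc$. If not, all its edges parallel to $\be_1$ are heavy, and it takes time at least $2kh>2kc$. But the straight segment from $-k\be_1$ to $k\be_1$ takes time at most $2kc$. This is a contradiction.
\end{dem}

\section{Application to First Passage Percolation}
\label{sec:FPP}

We say that $\nu$ is \emph{regular} if it has a finite mean and is equivalent to the Lebesgue measure on an open interval $I=(\underline\nu,\overline\nu)$, where $0\leq\underline\nu<\overline\nu\leq\infty$. Every nearly gamma law of \cite{BR} with a finite mean is regular, and so are all gamma, beta and uniform laws on $\RR_+$. From now on, $\nu$ is regular.

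Fix $r\geq0$. For an edge $e$, let $B(e)$ be the set of edges whose midpoint is within $\ell^\infty$ distance $r$ of the midpoint of $e$. A \emph{local statistic} of range $r$ is a sum
$$S_v=\sum_{e\in\Gamma_v}\Psi_e(x)\;,$$
where $\Psi_e$ is a real Borel function of $(x_{e'})_{e'\in B(e)}$ and the family $(\Psi_e)$ commutes with translations.

For $K=\{-m,\ldots,m\}^d$ and $j\in\{1,\ldots,d\}$, let $\Gamma_K$ be the fastest path in $K$ from $-m\be_j$ to $m\be_j$, and let $t_K$ be its time. Define
$$K^{\circ}=\{e:B(e)\subset E(K)\}\;,\qquad K^{\circ\circ}=\{e:B(e)\subset K^{\circ}\}\;,$$
and
$$s_K=\sum_{e\in\Gamma_K\cap K^{\circ}}\Psi_e(x)\;,\qquad\eta_K=\Big(t_K,\ \Gamma_K\setminus K^{\circ},\ (x_e)_{e\in E(K)\setminus K^{\circ\circ}}\Big)\;.$$
Both depend only on the times in $K$. The variable $\eta_K$ records the passage time and what happens near the boundary. When $r=0$, it reduces to $t_K$.

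\begin{defi}
\label{defflex}
{\rm A local statistic is \emph{flexible} if, for some $m$ and $j$, the variable $s_K$ is not almost surely equal to a Borel function of $\eta_K$.}
\end{defi}

To check flexibility, we shall use the following observation. For $\beta\in I$, let $\mathcal{S}_\beta$ be the event that the $2m$ edges of $K$ on the axis $\RR\be_j$ have times smaller than $\beta$, while the other edges of $K$ have times larger than $\beta$. On $\mathcal{S}_\beta$, the path $\Gamma_K$ is straight. Indeed, any path crosses each of the $2m$ layers orthogonal to $\be_j$, and the fastest edge of each layer is on the axis.

\begin{lemm}
\label{lemflex}
Let $\psi_1,\ldots,\psi_d$ be locally integrable Borel functions on $I$, and let $\Psi_e(x)=\psi_i(x_e)$ when $e$ is parallel to $\be_i$. This statistic is flexible, unless there is a real number $a$ such that $\psi_i(t)=at$ for every $i$ and almost every $t\in I$.
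\end{lemm}

\begin{dem}
Suppose that the statistic is not flexible. Then, for every $m$ and $j$, there is a Borel function $F_{m,j}$ such that $s_K=F_{m,j}(t_K)$ almost surely. Taking $m=1$ and using the events $\mathcal{S}_\beta$ with $\beta\uparrow\overline\nu$, we get
$$\psi_j(t)+\psi_j(t')=F_{1,j}(t+t')\qquad\mbox{for almost every }(t,t')\in I^2\;.$$
Applying $\partial_t-\partial_{t'}$ in the sense of distributions shows that $\psi_j'$ is constant. Thus $\psi_j(t)=a_jt+b_j$ almost everywhere. The same events, for a general $m$, now give
\begin{equation}
\label{eqF}
F_{m,j}(t)=a_jt+2mb_j\qquad\mbox{for almost every }t\in(2m\underline\nu,2m\overline\nu)\;.
\end{equation}

Fix $i\neq j$. Choose $\beta<h$ in $I$, and then $m$ such that $(m+1)\beta<mh$. Let $\pi$ be the path from $-m\be_j$ to $m\be_j$ that makes one step $\be_i$, then $2m$ steps $\be_j$, and then one step $-\be_i$. Consider the event, of positive probability, that the edges of $\pi$ have times smaller than $\beta$ and the other edges of $K$ have times larger than $h$.

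On this event, $\Gamma_K=\pi$. Indeed, the straight path takes time more than $2mh>(2m+2)\beta$. Any other self-avoiding path $\pi'\neq\pi$ has at least $2m+2$ edges. Hence $|\pi'\setminus\pi|\geq|\pi\setminus\pi'|$, and $\pi'$ is slower than $\pi$.

On the same event, $t_K$ lies in $(2m\underline\nu,2m\overline\nu)$ and has a density. Let $\tau$ be the total time of the two edges of $\pi$ parallel to $\be_i$. By (\ref{eqF}), almost surely on this event,
$$a_j(t_K-\tau)+a_i\tau+2mb_j+2b_i=a_jt_K+2mb_j\;.$$
Since $\tau$ has no atom, $a_i=a_j$ and $b_i=0$. This holds for every pair $i\neq j$, which proves the lemma.
\end{dem}

We come to the main theorem.

\begin{theo}
\label{theomain}
Let $d\geq2$, let $\nu$ be regular, and let $S$ be a flexible local statistic. There is a constant $C$ such that, for every $v\neq0$, every $t\geq0$ and every Borel function $g:\RR\to\RR$,
\begin{equation}
\label{eqmain}
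\mu\big(|S_v-g(f_v)|\leq t\big)\leq C\,\frac{1+t}{\sqrt{|v|}}\;.
\end{equation}
In particular,
$$\liminf_{|v|\to\infty}\frac{\Var(S_v)}{|v|}>0\;.$$
\end{theo}

The proof uses two known results. The first is due to Jacquet \cite{Jacquet}. We state only the case that we need; his hypotheses on $\nu$ hold because $\nu$ has no atom and a finite mean.

\begin{lemm}[Jacquet]
\label{lemjacquet}
Let $\Lambda$ be a box, let $u$ and $u'$ be vertices in two opposite faces of $\Lambda$, and let $\mathcal{A}$ be an event of positive probability that depends only on $(x_e)_{e\in E(\Lambda)}$. Let $N_v$ be the number of $z\in\ZZ^d$ such that $(x_{e+z})_{e\in E}\in\mathcal{A}$ and such that $\Gamma_v$ visits $u+z$ and $u'+z$, staying in $\Lambda+z$ between these visits. There are positive constants $\alpha,\beta_1,\beta_2$ such that, for every $v$,
$$\mu(N_v<\alpha|v|)\leq\beta_1e^{-\beta_2|v|}\;.$$
\end{lemm}

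The second is the Kolmogorov--Rogozin inequality \cite{Rogozin}. For a real random variable $\xi$, let $Q(\xi,t)$ be the supremum of the probabilities that $\xi$ lies in a closed interval of length $t$. There is a universal constant $C_0$ such that, for independent $\xi_1,\ldots,\xi_n$ and $0<\lambda\leq t$,
\begin{equation}
\label{eqKR}
Q\Big(\sum_i\xi_i,t\Big)\leq\frac{C_0\,t}{\lambda}\Big(\sum_i\big(1-Q(\xi_i,\lambda)\big)\Big)^{-1/2}\;.
\end{equation}

\begin{dem}[Proof of Theorem \ref{theomain}]
Let $m$ and $j$ be as in Definition \ref{defflex}. After relabelling the axes, we may assume that $j=1$.

We begin by choosing the event to which Lemma \ref{lemjacquet} will be applied. Draw two configurations of $K$, independently given a common value of $\eta_K$. By flexibility, they give different values of $s_K$ with positive probability. For some $c\in I$, this still happens with positive probability when we also require all the times of both configurations to be at most $c$.

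Let $\mu_c$ be the law of the times in $K$, conditioned to be all at most $c$. Let $q_\eta$ be the conditional law of $s_K$ under $\mu_c$, given $\eta_K=\eta$. By the previous paragraph, $q_{\eta_K}$ is not a Dirac mass with positive $\mu_c$-probability. Hence there is $\lambda\in(0,1)$ such that the set
$$U=\Big\{\eta:\ \sup_{w\in\RR}q_\eta([w,w+\lambda])\leq1-\lambda\Big\}$$
satisfies $\mu_c(\eta_K\in U)>0$.

Choose $c_0$ and $h$ in $I$ with $c_0<c<h$, and let $k$, $M$ and $\Lambda$ be as in Section \ref{sec:screen}. Let $\mathcal{A}$ be the event that $x$ is screened and $\eta_K\in U$. It depends only on the edges of $\Lambda$ and has positive probability.

Next, we decompose $S_v$. Let $N=2\max(k,M)+1$, and fix a class $\kappa\in\ZZ^d/N\ZZ^d$. Let $Z_\kappa$ be the set of $z\in\kappa$ such that $\Lambda+z$ contains neither $0$ nor $v$. The boxes $\Lambda+z$, $z\in Z_\kappa$, are disjoint. Call $z\in Z_\kappa$ \emph{active} if $(x_{e+z})_{e\in E}\in\mathcal{A}$. Let $\mathcal{G}_\kappa$ be the $\sigma$-algebra generated by:
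\begin{itemize}
\item the set of active $z$;
\item the times of all edges that belong to no $E(K+z)$ with $z$ active;
\item the variables $\eta_{K+z}$ for active $z$.
\end{itemize}
Once the times outside the boxes $K+z$, $z\in Z_\kappa$, are fixed, the information revealed about each of these boxes is a function of that box alone. Therefore, given $\mathcal{G}_\kappa$, the variables $s_{K+z}$ for active $z$ are independent, with laws $q_{\eta_{K+z}}$.

Let $J_\kappa$ be the set of active $z$ such that $\Gamma_v$ uses an edge of $K+z$. We claim that, up to null sets, $f_v$ and $J_\kappa$ are $\mathcal{G}_\kappa$-measurable, and that
\begin{equation}
\label{eqdecomp}
S_v=R_\kappa+\sum_{z\in J_\kappa}s_{K+z}\;,\qquad\mbox{with $R_\kappa$ measurable for }\mathcal{G}_\kappa\;.
\end{equation}

To see this, form a new weighted graph. For each active $z$, delete the edges of $K+z$, and add a single edge of time $t_{K+z}$ between $z-m\be_1$ and $z+m\be_1$. This graph is $\mathcal{G}_\kappa$-measurable. Any of its paths from $0$ to $v$ expands into a path of $\ZZ^d$ with the same time, by replacing each new edge with $\Gamma_{K+z}$. By Lemma \ref{lemscreen} (i), $\Gamma_v$ is such an expansion.

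It follows that the passage time from $0$ to $v$ in the new graph is $f_v$. Every minimizer in the new graph expands to $\Gamma_v$, so this minimizer is unique. It determines $J_\kappa$, as well as the edges of $\Gamma_v$ outside the active boxes $K+z$. The variables $\eta_{K+z}$ then determine the whole set
$$\Gamma'=\Gamma_v\setminus\bigcup_{z\in J_\kappa}(K^{\circ}+z)\;.$$

Let $e\in\Gamma'$. If $B(e)$ met $K^{\circ\circ}+z$ for some active $z$, then $e$ would belong to $K^{\circ}+z$, and $z$ would belong to $J_\kappa$. This is excluded by the definition of $\Gamma'$. So all the times in $B(e)$ are revealed by $\mathcal{G}_\kappa$, and (\ref{eqdecomp}) holds with $R_\kappa=\sum_{e\in\Gamma'}\Psi_e(x)$.

Since $\eta_{K+z}\in U$ for every active $z$, inequality (\ref{eqKR}) and identity (\ref{eqdecomp}) give
\begin{equation}
\label{eqcond}
\mu\big(|S_v-g(f_v)|\leq t\ \big|\ \mathcal{G}_\kappa\big)\leq\frac{C_0\,(2t+\lambda)}{\lambda^{3/2}\,|J_\kappa|^{1/2}}\;.
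\end{equation}

It remains to bound $|J_\kappa|$ from below. We apply Lemma \ref{lemjacquet} with $u=-k\be_1$ and $u'=k\be_1$. At most $2|\Lambda|$ translates of $\Lambda$ contain $0$ or $v$. By Lemma \ref{lemscreen} (ii), every other $z$ counted in $N_v$ belongs to $J_\kappa$, where $\kappa$ is the class of $z$. Hence, for $|v|\geq4|\Lambda|/\alpha$, and outside an event of probability at most $\beta_1e^{-\beta_2|v|}$, one of the $N^d$ events
$$\Big\{|J_\kappa|\geq\frac{\alpha|v|}{2N^d}\Big\}\in\mathcal{G}_\kappa$$
occurs. Integrating (\ref{eqcond}) over each of them and summing over $\kappa$, we obtain
$$\mu\big(|S_v-g(f_v)|\leq t\big)\leq\beta_1e^{-\beta_2|v|}+N^d\,\frac{C_0\,(2t+\lambda)}{\lambda^{3/2}}\Big(\frac{2N^d}{\alpha|v|}\Big)^{1/2}\;.$$
This is (\ref{eqmain}) for large $|v|$, and the remaining $v$ are covered by increasing $C$.

Finally, take $t=\sqrt{|v|}/(4C)$. For large $|v|$, the right hand side of (\ref{eqmain}) is at most $1/2$. Thus $\EE[(S_v-w)^2]\geq t^2/2$ for every real $w$, which is the lower bound on the variance.
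\end{dem}

\begin{coro}[Converse to superconcentration]
\label{coroclass}
Let $\nu$ be regular, with $\int t^2\log(1+t)\,d\nu(t)<\infty$, and let $S$ be as in Lemma \ref{lemflex}. Exactly one of the following holds as $|v|$ tends to infinity.
\begin{description}
\item[(i)] There is a real number $a$ such that $S_v=af_v$ almost surely for every $v$, and $\Var(S_v)=O(|v|/\log|v|)$.
\item[(ii)] $\Var(S_v)/|v|$ is bounded away from zero, and (\ref{eqmain}) holds.
\end{description}
The number of edges of $\Gamma_v$, the number of its edges parallel to a given axis, and the number of its edges with time below a given level in $I$ all satisfy (ii). For these three statistics, a finite mean is enough.
\end{coro}

\begin{dem}
If $S$ is flexible, Theorem \ref{theomain} gives (ii). Otherwise, $S_v=af_v$ by Lemma \ref{lemflex}. The bound in (i) is then the main theorem of \cite{DHS}, which applies under the stated moment condition to any law without an atom at zero. For nearly gamma laws it is the theorem of \cite{BR}. None of the three examples is of the form $\psi_i(t)=at$.
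\end{dem}

We end by showing that the order $|v|$ is attained. Suppose that $x_e=\varphi(y_e)$, where the $y_e$ are independent standard Gaussian variables and $\varphi$ satisfies (\ref{eqphi}). The law $\nu$ is then regular. If $G$ denotes the Gaussian distribution function, this covers the exponential law, with $\varphi=-\log(1-G)$, and the uniform law on $[a,b]$, with $\varphi=a+(b-a)G$. Define
$$W_v=\sum_{e\in\Gamma_v}\varphi'(y_e)\,\big(y_{e+\be_2}-y_{e-\be_2}\big)\;.$$
This is a local statistic of range $1$, which compares the environment on the two sides of the geodesic.

\begin{coro}[Sharpness]
\label{corosharp}
For every $d\geq2$, there are positive constants $C_1$ and $C_2$ such that, for $|v|$ large enough,
$$C_1|v|\leq\Var(W_v)\leq C_2|v|\;.$$
\end{coro}

\begin{dem}
For the lower bound, take $m=4$ and $j=1$. Let $e$ be the edge from $0$ to $\be_1$, and let $e'=e+\be_2$. Both belong to $K^{\circ\circ}$. On the event $\mathcal{S}_\beta$, let $x_{e'}$ vary in $(\beta,\overline\nu)$ while the other times are fixed. The variable $\eta_K$ does not change, whereas $s_K$ equals a constant plus $\varphi'(y_e)\,y_{e'}$. By Fubini's theorem the statistic is flexible, and Theorem \ref{theomain} applies.

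For the upper bound, let $B$ be a box containing $0$ and $v$. Let $f^B$, $\Gamma^B$ and $W^B$ be defined as $f_v$, $\Gamma_v$ and $W_v$, but using only self-avoiding paths in $B$. The operator
$$(Ay)_e=\tfrac12\big(y_{e+\be_2}-y_{e-\be_2}\big)$$
is antisymmetric on $\ell^2(E)$, with norm at most $1$. So is its compression to a finite set of edges containing $E(B)$ and $E(B)\pm\be_2$. Corollary \ref{coromin} gives
$$\EE\big[(W^B)^2\big]\leq8L\,\EE f^B+20L^2\,\EE|\Gamma^B|\;.$$

Let $Y$ have law $\nu$. Comparing with a fixed path of length $|v|$ shows that $\EE f^B\leq|v|\,\EE Y$. Since $Y>0$, we can choose $\theta>0$ such that $2d\,\EE e^{-\theta Y}\leq e^{-2}$. By a union bound, the probability that some self-avoiding path of $n$ edges starting from $0$ takes time at most $n/\theta$ is at most $e^{-n}$. Therefore,
$$\mu(|\Gamma^B|\geq n)\leq e^{-n}+\mu(\theta f^B>n)\;,$$
and summing over $n\geq1$ gives $\EE|\Gamma^B|\leq1+\theta\,\EE f^B$.

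Hence $\EE[(W^B)^2]\leq C_2|v|$, with $C_2$ independent of $B$ and $v$. As $B$ increases to $\ZZ^d$, almost surely $\Gamma^B=\Gamma_v$ eventually. Fatou's lemma completes the proof.
\end{dem}

\end{document}
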